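\documentclass[11pt]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand\sA{{\mathcal A}}
\newcommand\sC{{\mathcal C}}
\newcommand\sD{{\mathcal D}}
\newcommand\sE{{\mathcal E}}
\newcommand\sK{{\mathcal K}}
\newcommand\sM{{\mathcal M}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}
\newcommand\sX{{\mathcal X}}
\newcommand\tD{\widetilde{\mathcal D}}
\newcommand\rc{{\mathbf C}}
\newcommand\rd{{\mathbf D}}
\newcommand\rp{{\mathbf P}}
\newcommand\rr{{\mathbf R}}
\newcommand\rz{{\mathbf Z}}
\newcommand\QQ{{\mathbf Q}}
\newcommand\one{{\mathbf 1}}
\newcommand\Knum{K_{\rm num}}
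\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\qd}{qdim}

\subjclass[2020]{14F08, 14J28, 81T40}
\title[Continuous families of defects on a K3 surface]{Continuous families of topological defects and convolution on a K3 surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a convolution product on the derived category of the Fermat K3 surface of degree $42$ in $\rp(21,14,6,1)$, and prove that convolution with a very general point preserves the stability condition at the Gepner point. We obtain families of simple topological defects, of arbitrarily large dimension, in a K3 model which is not a generalized orbifold of a torus. This disproves a conjecture of Angius, Giaccari and Volpato, in its formulation in terms of Fourier--Mukai kernels and Bridgeland stability conditions.
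\end{abstract}
\maketitle

\section{Introduction}

Continuous symmetries of the derived category $\rd(X)$ of a smooth complex projective variety are well understood as long as they are invertible. By a theorem of Rouquier, they come from ${\rm Aut}^0(X)$ and ${\rm Pic}^0(X)$ (see \cite{Rou} Th\'eor\`eme 4.18). Thus a K3 surface has none, whereas an abelian surface has, for instance, the functors of convolution with its points. In this paper we study the non-invertible symmetries of K3 surfaces which are known in conformal field theory as \emph{topological defects}. The known continuous families of such defects are inherited from tori, and Angius, Giaccari and Volpato conjectured that there are no others (see Conjecture \ref{conj} and \cite{AGV}). We give a counterexample in the setting of derived categories.

Our main tool is a convolution product on a particular K3 surface. Let $X$ be the minimal resolution of the hypersurface
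\begin{equation}\label{eqX}
\{x_1^2+x_2^3+x_3^7+x_4^{42}=0\}\subset \rp(21,14,6,1),
\end{equation}
and set $\zeta=e^{2\pi i/42}$. The following result is proved in \S 2.

\begin{theorem}\label{intrconv}
The category $\rd(X)$ carries a rigid monoidal structure $\star$, given by a Fourier--Mukai kernel on $X\times X\times X$. It makes the numerical Grothendieck group $\Knum(X)$ a ring isomorphic to $\rz[\zeta]$.
\end{theorem}

In order to state the application to defects we recall the dictionary between K3 sigma models and derived categories (\emph{cf}. \cite{AM}, \cite{Br3}, \cite{Hu1}). By a \emph{K3 model} we mean a pair $(Y,\sigma)$, where $Y$ is a projective K3 surface and $\sigma=(Z,\sP)$ is a point of Bridgeland's component $\Stab^\dagger(Y)$ of the space of stability conditions. Write $Z=\langle \Omega,-\rangle$ in terms of the Mukai pairing. The real and imaginary parts of $\Omega$ and of a holomorphic two-form span a positive four-plane
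$$\Pi_\sigma\subset \widetilde H(Y,\rr).$$
We say that a kernel $K\in \rd(Y\times Y)$ is a \emph{defect} of $(Y,\sigma)$ if:
\begin{enumerate}
\item[(D1)] the functor $\Phi_K$ maps $\sP(\phi)$ to $\sP(\phi)$ for all $\phi\in \rr$;
\item[(D2)] the cohomological transform $\Phi_K^H$ and its adjoint both act on $\Pi_\sigma$ as multiplication by the same real number $\qd K>0$, the \emph{quantum dimension} of $K$.
\end{enumerate}
These conditions say that $K$ preserves BPS branes together with their phases, and that it is transparent to the spectral flow generators (\emph{cf}. \cite{AGV} \S 3). The invertible defects are the symplectic autoequivalences fixing $\sigma$, which are the symmetries considered in \cite{Hu1}. A defect $K$ is \emph{simple} if $\End(K)=\rc$ and there is no exact triangle $K'\to K\to K''$ in which $K'$ and $K''$ are defects. A \emph{continuous family} of kernels is the restriction of an algebraic family to a non-constant path in its base.

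A generalized orbifold of a torus model is joined to that model by a topological interface. The interface maps the charge lattice $H^{\rm even}(T^4,\rz)\cong\rz^8$ to $\widetilde H(Y,\rz)$, and the four-plane of the torus onto $\Pi_\sigma$. We retain only this necessary condition, and call $(Y,\sigma)$ \emph{toroidal} if $\Pi_\sigma$ lies in a subspace of dimension at most $8$ defined over $\QQ$. The conjecture then predicts the following.

\begin{conj}[\cite{AGV} Conjecture 6, categorical form]\label{conj}
A K3 model admitting a continuous family of pairwise non-isomorphic simple defects is toroidal.
\end{conj}

Torus orbifolds do carry such families (\cite{AGV} \S 4). Other non-invertible defects of K3 models, including Fibonacci and duality defects, are constructed in \cite{CR} and \cite{AGHV}. Our main result shows that defects can also move in families for reasons unrelated to tori. We set
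$$\delta_c:=\frac{\sin(c\pi/42)}{\sin(\pi/42)}.$$

\begin{theorem}\label{intrmain}
Let $X$ be the minimal resolution of \eqref{eqX}. There is a stability condition $\sigma\in\Stab^\dagger(X)$ with the following properties.
\begin{enumerate}
\item[(i)] The four-plane $\Pi_\sigma$ lies in no proper subspace of $\widetilde H(X,\rr)$ defined over $\QQ$.
\item[(ii)] There is an object of $\rd(X\times X\times X)$ whose restrictions $K_x$ to $\{x\}\times X\times X$ are pairwise non-isomorphic, and are simple defects of quantum dimension $\delta_7$ for very general $x\in X$.
\item[(iii)] For every $n\geq 0$ there are a smooth irreducible variety $T$ of dimension $2\cdot 4^n+2$ and an object $\sK\in\rd(T\times X\times X)$ such that $\sK_t$ is a simple defect of quantum dimension $2^n\delta_{15}$ for very general $t\in T$. Each isomorphism class of kernels occurs for only finitely many $t$.
\end{enumerate}
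In particular Conjecture \ref{conj} is false.
\end{theorem}

Here ``very general'' means outside a countable union of proper closed subsets. The last assertion follows from (i) and (ii) by restricting to a curve through a very general point, since the complement of a countable subset of a complex curve contains arcs.

We stress the scope of this result. The conjecture of \cite{AGV} is stated for superconformal field theories, at a physical level of rigor, and what we disprove is its translation under the dictionary above. We do not construct operators on the state space of a conformal field theory, and the dictionary plays no role in the proof of Theorem \ref{intrmain}.

The defects in the theorem are functors $E\star-$. We start from finitely many objects $V_c$, for which these functors are the Verlinde lines of a minimal model (\emph{cf}. \cite{BR}, \cite{CR}). In \S 3 we construct $\sigma$ and show that the $V_c$ satisfy (D1). In \S 4 we verify (D2) and control the endomorphisms of the corresponding kernels by a computation of twisted Hochschild cohomology. The objects $V_7$ and $V_{15}$ turn out to be stable and not rigid, and in \S 5 we deform them.

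Several ingredients have precedents. The product $\star$ is modeled on the categorifications of cyclotomic rings by means of Taft algebras, due to Khovanov, Mirmohades and Laugwitz--Qi (\cite{Kh}, \cite{Mi}, \cite{LQ}). The stability condition $\sigma$ is a Gepner point in the sense of Toda \cite{Tod}. Such points have been constructed for quintic threefolds in \cite{OAI}, and for all smooth projective hypersurfaces by Aravena--Liu--Tevelev \cite{ALT}, who also begin with tensor products of quiver categories of type $A$; see \cite{Liu} for earlier work on products. We claim no novelty for the existence of Gepner points. We include a construction because we need unequal exponents and, above all, a path of stability conditions along which (D1) can be propagated as in Dell--Heng--Licata \cite{DHL}. Finally, the principle that deformations of boundary conditions in a rational theory are mirrored by deformations of defects goes back to \cite{GW} and \cite{BG}, and continuous non-invertible symmetries of other conformal field theories are studied in \cite{DSZ}.

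\section{The convolution product}

We work over $\rc$. Triangulated categories come with their natural dg enhancements, functors are dg quasi-functors, and tensor products of categories are idempotent completed. By \cite{Toe} Theorem 8.15, functors between derived categories of smooth projective varieties are the same as Fourier--Mukai kernels. For a graded module $M$ we put $M(1)_n=M_{n+1}$.

\subsection{Tensor products of graded modules}
Set $(d_1,\ldots,d_4)=(2,3,7,42)$ and $a_i=42/d_i$, and let
$$R=\rc[x_1,\ldots,x_4]\big/\big(\textstyle\sum_i x_i^{d_i}\big),\qquad \deg x_i=a_i.$$
We denote by $\one$ the residue field, placed in degree zero, and by $\sD$ the quotient of $D^b({\rm gr}\,R)$ by the perfect complexes. Since $\sum a_i=42$, Orlov's theorem \cite{Or1} gives an equivalence
\begin{equation}\label{eqorlov}
\rd(\sX)\longrightarrow\sD,\qquad F\mapsto\bigoplus_{i\geq 0}R\Gamma(\sX,F(i)),
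\end{equation}
where $\sX$ is \eqref{eqX} regarded as a smooth stack. This stack has trivial canonical bundle and three orbifold points, so $\rd(\sX)\cong\rd(X)$ by the McKay correspondence (see \cite{CT}). We identify $\sD$ with $\rd(X)$. In Proposition \ref{dagger} we will modify this identification by an autoequivalence, which does not affect the statements preceding it.

Let $g$ be the automorphism of $R$ which multiplies $x_4$ by $\zeta$ and fixes the other variables. It acts on $X$, and multiplies the holomorphic two-form by $\zeta^{\pm1}$.

On any graded module, let $h$ be the operator acting as $\zeta^n$ in degree $n$. Given graded $R$-modules $M$ and $N$, we define $M\star N$ to be the graded vector space $M\otimes_\rc N$ on which the variables act by
\begin{equation}\label{eqcoprod}
x_i\mapsto x_i\otimes h^{-a_i}+1\otimes x_i\quad (i\leq 3),\qquad x_4\mapsto x_4\otimes 1+h^{-1}\otimes x_4 .
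\end{equation}

\begin{lemma}\label{hopf}
The formulas \eqref{eqcoprod} define a monoidal structure with unit $\one$ on graded $R$-modules.
\end{lemma}
\begin{proof}
We have $hx_i=\zeta^{a_i}x_ih$. For distinct $i,j\leq 3$ the number $a_ia_j$ is divisible by $42$, so the operators attached to $x_i$ and $x_j$ commute. For $x_i$ and $x_4$ the only summands to be compared are $x_i\otimes h^{-a_i}$ and $h^{-1}\otimes x_4$. Their product, in either order, is $\zeta^{-a_i}x_ih^{-1}\otimes x_4h^{-a_i}$.

For every $i$, the two summands attached to $x_i$ commute up to the factor $\zeta^{\pm a_i^2}$. As $a_i$ is prime to $d_i$, this is a primitive $d_i$-th root of unity. By the quantum binomial formula and the identity $h^{42}=1$, the element $x_i^{d_i}$ acts as $x_i^{d_i}\otimes 1+1\otimes x_i^{d_i}$. Hence $\sum x_i^{d_i}$ acts as zero. Finally, $h$ acts on $M\star N$ as $h\otimes h$, so the usual associativity and unit isomorphisms of vector spaces are $R$-linear.
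\end{proof}

Note that $\one(i)\star\one(j)=\one(i+j)$. The modules $\one(j)\star N$ and $N\star\one(j)$ are twists of $N(j)$ by graded automorphisms of $R$, the automorphism being $g^j$ in the first case. Both operations therefore preserve perfect complexes.

\begin{prop}\label{descent}
The product $\star$ induces a rigid monoidal structure on $\sD$.
\end{prop}
\begin{proof}
Let $D_{\rm fl}\subset D^b({\rm gr}\,R)$ be the subcategory of complexes with finite-dimensional cohomology. It is generated by the objects $\one(j)$. Since $\star$ is exact, $D_{\rm fl}$ is monoidal, and by the preceding remark its perfect complexes form a two-sided ideal. Thus the quotient by this ideal is monoidal, and so is its idempotent completion.

Since $R$ has an isolated singularity, the quotient embeds fully faithfully in $\sD$, and every object of $\sD$ is a direct summand of an object in the image (see \cite{Or2} Lemma 2.6 and Proposition 2.7, and \cite{KMV} Proposition A.2 for the graded setting). Hence the idempotent completion is $\sD$. The objects with left and right duals form a thick subcategory containing the invertible objects $\one(j)$, so $\sD$ is rigid.
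\end{proof}

\subsection{The case of one variable}
For $d\geq2$ let $\sA_d$ be the stable category of finite-dimensional graded modules over $\rc[x]/(x^d)$, where $\deg x=1$. Its indecomposable objects are the cyclic modules $U_{i,j}$ with a basis in degrees $i,\ldots,j$, of length $1\leq j-i+1\leq d-1$. We again write $\one=U_{0,0}$, and define
$$Z_d(M)=\sum_n \dim M_n\cdot e^{-2\pi\sqrt{-1}\, n/d},\qquad \phi(U_{i,j})=-\frac{i+j}{d}.$$
Then $Z_d(U)\in\rr_{>0}\,e^{\pi i\phi(U)}$, and we call $\phi(U)$ the phase of $U$. We will use the following standard facts (\emph{cf}. \cite{KST}).
\begin{enumerate}
\item[(a)] $U_{i,j}[1]\cong U_{j-d+1,i-1}$. Thus $[1]$ raises phases by $1$ and replaces the length $\ell$ by $d-\ell$, while $[2]\cong(d)$. The twist $(1)$ raises phases by $2/d$.
\item[(b)] The Auslander--Reiten triangles are $U_{i,j}\to U_{i-1,j}\oplus U_{i,j-1}\to U_{i,j}(1)$, where modules of length $0$ or $d$ are zero. A non-zero morphism between non-isomorphic indecomposables strictly raises the phase.
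\item[(c)] $\sA_d$ is the derived category of a quiver $Q_d$ of type $A_{d-1}$ in which every vertex is a sink or a source; for $d=2$ the vertex counts as a sink. The indecomposable representations are the $U$ with $0\leq\phi(U)\leq 1-1/d$, and the projective ones are those of phase $0$ or $1/d$. The indecomposables of phase $0$ are the simples at the sinks, and those of phase $1-1/d$ are the simples at the sources.
\end{enumerate}
We denote by $S_a$, $P_a$ and $I_a$ the simple, projective and injective representations attached to a vertex $a$. We say that an endofunctor of $\sA_d$ \emph{has degree} $s$ if it sends every indecomposable of phase $\phi$ to a direct sum of indecomposables of phase $\phi+s$.

Now take $d=42$, and regard $\rc[x]/(x^{42})$-modules as $R$-modules killed by $x_1,x_2,x_3$. They are closed under $\star$. They are graded modules over a Taft Hopf algebra, so the finite-dimensional ones have duals (\emph{cf}. \cite{Mi} \S 2). For odd $c=2r+1\leq 41$ we put
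$$V_c:=U_{-r,r},\qquad \Phi_c:=V_c\star-:\sA_{42}\longrightarrow\sA_{42}.$$
The $V_c$ are the indecomposables of phase zero, and $Z_{42}(V_c)=\delta_c$. The next lemma is a form of the Clebsch--Gordan rule (\emph{cf}. \cite{Ci}).

\begin{lemma}\label{CG}
The functor $\Phi_c$ has degree zero, is its own left and right adjoint, and multiplies $Z_{42}$ by $\delta_c$. Every composition $\Phi_c\Phi_{c'}$ is a direct sum of functors $\Phi_{c''}$.
\end{lemma}
\begin{proof}
Let $U_{k,l}$ have length $\ell<42$. We first check that
\begin{equation}\label{eqCG}
U_{0,1}\star U_{k,l}\cong U_{k,l+1}\oplus U_{k+1,l}.
\end{equation}
By the quantum binomial formula, $x^\ell$ sends the product of the two generators to the product of the two socle elements, multiplied by a unit and by $1+\zeta+\cdots+\zeta^{\ell-1}\neq0$. Since $x^{\ell+1}$ kills the left hand side, this product of generators generates a direct summand $U_{k,l+1}$. The left hand side is an extension of two cyclic modules, so the complement is cyclic or zero. Its graded dimension gives \eqref{eqCG}.

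It follows that $U_{0,1}\star-$ has degree $-1/42$, and that $U_{i,j}$ is a summand of $\one(-i)\star U_{0,1}^{\star (j-i)}$. Hence $U\star-$ has degree $\phi(U)$ for every indecomposable $U$. In particular $V_c\star V_{c'}$ is a sum of modules $V_{c''}$ and of free modules, and the latter act as zero on $\sA_{42}$. The duals of $V_c$ are indecomposable with the same graded dimension as $V_c$, so they are isomorphic to $V_c$. Lastly, $Z_{42}$ is multiplicative.
\end{proof}

\subsection{The Euler form}
Let $L$ be the abelian group with generators $\vec x_1,\ldots,\vec x_4$ and relations $d_i\vec x_i=d_j\vec x_j$. The ring $R$ is $L$-graded, and we let $\tD$ be its $L$-graded singularity category. The exterior tensor product of modules gives an equivalence
\begin{equation}\label{eqTS}
\sA_2\otimes\sA_3\otimes\sA_7\otimes\sA_{42}\cong\tD,
\end{equation}
under which $(\vec x_i)$ is the twist $(1)$ of the $i$-th factor (see \cite{FU} and \cite{BFK2}).

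The kernel $\Gamma$ of $\deg:L\to\rz$ has order $42$, and $\sD$ is the category of $\Gamma$-equivariant objects of $\tD$. The functor $\rho:\tD\to\sD$ which coarsens the grading has a left and right adjoint $\rho^*$, given by $(\rho^*M)_\ell=M_{\deg\ell}$, which forgets the equivariant structure. We have $\rho^*\rho\cong\bigoplus_{\gamma\in\Gamma}(\gamma)$, and the identity of $\sD$ is a direct summand of $\rho\rho^*$. We also write $\Phi_c$ for the endofunctor of $\tD$ induced by $\Phi_c$ on the last factor. As $x_1,x_2,x_3$ kill $V_c$, the formulas \eqref{eqcoprod} give
\begin{equation}\label{eqcomp}
\rho\circ\Phi_c\cong (V_c\star-)\circ\rho .
\end{equation}

\begin{lemma}\label{euler}
Put $\chi_j=\chi(\one,\one(j))$, computed in $\sD$. In $\rz[t]/(t^{42}-1)$ we have
$$\sum_{j \bmod 42}\chi_jt^j=\prod_{i=1}^4(1-t^{-a_i})=2-2t^{21}-\sum_{j=\pm1,\pm6,\pm14}t^j+\sum_{j=\pm7,\pm15,\pm20}t^j.$$
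Consequently $\chi(V_7,V_7)=0$, $\chi(V_{15},V_{15})=-2$ and $\chi(\one(4),V_7)=-1$.
\end{lemma}
\begin{proof}
In $\sA_d$ the space $\Hom(\one,U_{i,j})$ is one-dimensional if $j=0$, and is zero otherwise. By (a), the number $\chi(\one,\one(n))$ is therefore $1$ if $n\equiv0$, is $-1$ if $n\equiv-1$, and is zero for the other classes modulo $d$. By adjunction, $\chi_j$ is the sum of the numbers $\chi(\one,\one(\ell))$ computed in $\tD$, where $\deg \ell=j$. The first formula now follows from \eqref{eqTS}.

The class of $V_{2r+1}$ is $\sum_{|j|\leq r}[\one(j)]$, so $\chi(V_c,V_c)=\sum_{|j|<c}(c-|j|)\chi_j$. For $c=7$ this is $14-12-2$, and for $c=15$ it is $30-28-18+16-2$. Finally $\chi(\one(4),V_7)=\chi_{-7}+\cdots+\chi_{-1}=-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intrconv}]
The monoidal structure is that of Proposition \ref{descent}. It is a functor $\rd(X\times X)\to\rd(X)$, hence is given by a kernel. By rigidity the numerically trivial classes form a two-sided ideal, so $\Knum(X)$ is a ring.

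By Lemma \ref{euler}, the circulant matrix $(\chi_{j-i})$ has eigenvalues $\prod_i(1-\xi^{a_i})$ with $\xi^{42}=1$. These are non-zero exactly for the $12$ primitive roots $\xi$, so $\Knum(X)$ has rank at least $12$. The transcendental lattice also has rank at least $12$, because $g$ acts on it with eigenvalue $\zeta$. The two ranks add up to $24$, so both equal $12$.

Thus the classes $[\one(j)]$ span $\Knum(X)_\QQ$, and the relations among them are given by the kernel of the circulant matrix. It follows that $[\one(1)]\mapsto\zeta$ identifies a subring of finite index with $\rz[\zeta]$. Since $\rz[\zeta]$ is the maximal order of $\QQ(\zeta)$, this subring is all of $\Knum(X)$.
\end{proof}

\section{Behavior of stability under convolution}

\subsection{Preliminaries}
All stability conditions are assumed to satisfy the support property with respect to the numerical Grothendieck group. This means that some quadratic form $Q$ is non-negative on semistable objects and negative definite on $\ker Z$. We use the following facts.
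\begin{enumerate}
\item[(S1)] Let $\sigma$ and $Q$ be as above. A path of central charges starting at $Z$, on all of whose kernels $Q$ is negative definite, lifts uniquely to a path of stability conditions starting at $\sigma$. Along this path $Q$ remains non-negative on semistable objects (\cite{BMS} Proposition A.5, \cite{Ba} Theorem 1.2).
\item[(S2)] If $(Z,\sP)$ and $(Z,\sP')$ satisfy $\sP(\phi)\subset\sP'([\phi-\epsilon,\phi+\epsilon])$ for some $\epsilon<1$ and all $\phi$, then they coincide (\cite{Br2} Lemmas 6.1 and 6.4).
\item[(S3)] For a fixed object, stability is an open condition on $\sigma$ and semistability is a closed one. Along a compact path the masses $m_\sigma(E)$ change by a bounded factor, uniformly in $E$ (\cite{Br2} \S 8, \cite{Br3} \S 9).
\end{enumerate}
Following \cite{HR}, we say that $\sigma$ has a \emph{mass-Hom bound} if for every $G$ there is a constant $C_G$ such that $\dim\Hom(G,E)\leq C_G\,m_\sigma(E)$ for all $E$. It suffices to check this for $G$ in a set of classical generators.

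\subsection{Products with a quiver}
Let $\sC$ be a tensor product of finitely many categories $\sA_e$, the empty product being the derived category of a point. Let $\sigma=(Z,\sP)$ be a stability condition on $\sC$. An object $E$ of $\sC\otimes\sA_d$ is a representation of $Q_d$ in $\sC$. Its components $E_a$ satisfy
\begin{equation}\label{eqcomponents}
\Hom(F\boxtimes P_a,E)=\Hom(F,E_a),\qquad \Hom(E,F\boxtimes I_a)=\Hom(E_a,F),
\end{equation}
and $E$ is an iterated extension of the objects $E_a\boxtimes S_a$. We put
$$A(E)=\sum_{a\text{ sink}}|Z_d(S_a)|\,Z(E_a),\qquad B(E)=\sum_{a\text{ source}}|Z_d(S_a)|\,Z(E_a),\qquad Z_\alpha=A+e^{\pi i\alpha}B.$$
By (c) we have $Z_{1-1/d}=Z\otimes Z_d$.

Let $\sP_0(\phi)$ consist of the objects all of whose components lie in $\sP(\phi)$. Then $\sigma_0=(Z_0,\sP_0)$ is a stability condition. Indeed, truncation at a given phase is functorial, so Harder--Narasimhan filtrations can be formed componentwise. Moreover $|Z_0(E)|=\sum_a|Z_d(S_a)|\,|Z(E_a)|$ for $E\in\sP_0(\phi)$, so $\sigma_0$ has the support property with respect to a form $Q_0=C|Z_0|^2-\|\cdot\|^2$.

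\begin{prop}\label{product}
There is a continuous path $\sigma_\alpha=(Z_\alpha,\sP_\alpha)$, $0\leq\alpha<1$, starting at $\sigma_0$. The stability condition $\sigma'=\sigma_{1-1/d}$ has the following properties.
\begin{enumerate}
\item[(i)] If $F$ is $\sigma$-stable and $U\in\sA_d$ is indecomposable, then $F\boxtimes U$ is $\sigma'$-stable of phase $\phi(F)+\phi(U)$.
\item[(ii)] It is the only stability condition with central charge $Z\otimes Z_d$ for which the objects in \emph{(i)} are semistable of these phases.
\item[(iii)] If $\sigma$ has a mass-Hom bound, then so does $\sigma'$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the quadratic forms $q={\rm Im}(A\overline B)$ and $r={\rm Re}(A\overline B)$. On $\sigma_0$-semistable objects we have $q=0$ and $r\geq0$. Fix $\alpha<1$. For every small $\epsilon>0$ there is $b>0$ such that $\sin\pi\beta+\epsilon\cos\pi\beta\geq b$ for all $\beta\in[0,\alpha]$. On $\ker Z_\beta$ we have $A=-e^{\pi i\beta}B$, and therefore
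$$q+\epsilon r\leq -b|B|^2,\qquad |Z_0|\leq 2|B|.$$
So for $0<\eta<b/(4C)$ the form $q+\epsilon r+\eta Q_0$ is negative definite on all these kernels. It is non-negative on $\sigma_0$-semistable objects, and (S1) gives the path on $[0,\alpha]$. By uniqueness of lifts the path does not depend on $\epsilon$ and $\eta$. Letting first $\eta$ and then $\epsilon$ tend to zero, we obtain
\begin{equation}\label{eqq}
q(E)\geq0\quad\text{for every $\sigma_\alpha$-semistable object }E.
\end{equation}
We next examine the case of equality, following the argument of \cite{BMS} Proposition A.8.

\begin{claim}\label{null}
Let $E$ be $\sigma_\beta$-semistable for some $\beta\in(0,1)$, with $q(E)=0$. Then the pair $(A,B)$ of each stable factor of $E$ is a positive multiple of that of $E$, and $E$ is $\sigma_\alpha$-semistable for all $\alpha\in[0,1)$.
\end{claim}
\begin{proof}
Put $z=B/Z_\beta$. Then $q=|Z_\beta|^2\big(-{\rm Im}\,z-|z|^2\sin\pi\beta\big)$, so \eqref{eqq} confines $z$ to a closed disc, on whose boundary $z(E)$ lies. Since $z(E)$ is a convex combination, with positive coefficients, of the values of $z$ on the stable factors, all these values equal $z(E)$. This is the first assertion.

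For $\alpha$ near $\beta$ the stable factors remain stable and have a common phase, so $E$ remains semistable. The set of $\alpha\in(0,1)$ for which $E$ is semistable is thus open and closed. Semistability at $\alpha=0$ follows from (S3).
\end{proof}

For (i) we may assume, after a shift, that $U$ is a representation of $Q_d$. Put $\phi=\phi(F)$ and $E=F\boxtimes U$. Then $E\in\sP_0(\phi)$ and $q(E)=0$. As $F$ is stable, the subobjects of $E$ in $\sP_0(\phi)$ are the $F\boxtimes U'$ with $U'\subset U$. If $0\neq U'\neq U$, then by (b) the argument of $Z_\alpha(F\boxtimes U')$ is smaller than that of $Z_\alpha(E)$ when $\alpha=1-1/d$. The same holds for all $\alpha\in(0,1)$, since this comparison depends only on the ratios $B/A\in[0,\infty]$.

Suppose that $E$ is not $\sigma_\alpha$-semistable for some small $\alpha>0$, and let $G$ be its first Harder--Narasimhan factor. Then $G$ is a subobject of $E$ in the heart $\sP_0((\phi-\frac12,\phi+\frac12])$, and its $\sigma_0$-phases are close to $\phi$. Its mass is bounded independently of $\alpha$, so by the support property its class belongs to a fixed finite set. For $\alpha$ small enough this forces $Z_0(G)\in\rr_{>0}e^{\pi i\phi}$. Hence $G$ is a subobject of $E$ in $\sP_0(\phi)$, contrary to the previous paragraph.

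Thus $E$ is semistable for small $\alpha$, and by Claim \ref{null} for all $\alpha$. Its phase is determined by continuity. If $G\subset E$ were a proper non-zero subobject of the same $\sigma'$-phase, the claim would apply to $G$ and to $E/G$. It would show that $G$ is a subobject of $E$ in $\sP_0(\phi)$ with the same ratio $B/A$, which is again impossible. This proves (i).

Now let $\sigma''$ be any stability condition as in (ii), and let $E$ be $\sigma''$-semistable of phase $\phi$. By \eqref{eqcomponents}, the $\sigma$-phases of $E_a$ lie in $[\phi-\phi(I_a),\phi-\phi(P_a)]$. The phases of $P_a$, $I_a$ and $S_a$ lie in $[0,1-1/d]$. By (i), the $\sigma'$-phases of $E_a\boxtimes S_a$, and hence those of $E$, differ from $\phi$ by at most $1-1/d$. So $\sigma''=\sigma'$ by (S2).

Finally, if $\sigma$ has a mass-Hom bound, then \eqref{eqcomponents} gives one for $\sigma_0$, and (S3) gives one for $\sigma'$.
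\end{proof}

The next result is an instance of the principle that invariance under a fusion category is preserved by equivariant deformations (\emph{cf}. \cite{DHL}). We give a direct proof.

\begin{prop}\label{fusion}
Let $d=42$. The endofunctors $\Phi_c$ of $\sC\otimes\sA_{42}$ preserve $\sP_\alpha(\phi)$ for all $\alpha\in[0,1)$ and all $\phi$.
\end{prop}
\begin{proof}
By Lemma \ref{CG} and (c), the functor $\Phi_c$ sends a simple at a sink to a sum of simples at sinks, and likewise for sources. Hence $Z_\alpha\circ\Phi_c=\delta_cZ_\alpha$. Moreover the statement holds for $\alpha=0$, as $\sP_0(\phi)$ is generated under extensions by the $F\boxtimes S_a$ with $F\in\sP(\phi)$. The statement can be tested on stable objects, so by (S3) the set of $\alpha$ for which it holds for all $c$ is closed. We show that it is open.

Suppose that it holds for $\alpha$, and that the slicing $\sP_\beta$ is at distance less than $\epsilon=1/20$ from $\sP_\alpha$. From now on phases refer to $\sigma_\beta$. Each $\Phi_c$ changes them by less than $2\epsilon$. Put $\Psi=\bigoplus_c\Phi_c$, let $E$ be semistable of phase $\phi$, and let $G$ be the first Harder--Narasimhan factor of $\Psi E$, of phase $\psi$. The three terms of
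$$\Phi_cG\longrightarrow\Phi_c\Psi E\longrightarrow\Phi_c(\Psi E/G)$$
lie in $\sP_\beta((\phi-4\epsilon,\phi+4\epsilon))$, so this is a short exact sequence in a heart of $\sigma_\beta$. The middle term is a sum of objects $\Phi_{c'}E$. It follows that all phases of $\Phi_cG$ are at most $\psi$. Since $Z_\beta(\Phi_cG)=\delta_cZ_\beta(G)$, the object $\Phi_cG$ is semistable of phase $\psi$.

Now $\Hom(\Psi G,E)=\Hom(G,\Psi E)\neq0$, which gives $\psi\leq\phi$. As $Z_\beta(\Psi E)$ is a positive multiple of $Z_\beta(E)$, we conclude that $\Psi E$ is semistable of phase $\phi$.
\end{proof}

\subsection{The Gepner point}

\begin{theorem}\label{gepner}
There is a stability condition $\sigma=(Z,\sP)$ on $\sD$, with a mass-Hom bound, such that:
\begin{enumerate}
\item[(i)] $Z$ is the ring isomorphism $\Knum(X)\to\rz[\zeta]$ with $Z(\one(j))=\zeta^j$;
\item[(ii)] the functors $V_c\star-$ preserve $\sP(\phi)$ for all $\phi$;
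\item[(iii)] $V_c$ is stable of phase zero for $c\neq21$.
\end{enumerate}
\end{theorem}
\begin{proof}
Start from the derived category of a point, with $\rc$ of phase $0$ and central charge $1$. Applying Proposition \ref{product} for $d=2,3,7,42$, in this order, we get a stability condition $\widetilde\sigma=(\widetilde Z,\widetilde\sP)$ on $\tD$ with a mass-Hom bound. The twist $(\vec x_i)$ preserves semistability and raises phases by $2/d_i$. Indeed, at each step of the construction, applying this twist and rotating back yields a stability condition which satisfies the characterization in Proposition \ref{product} (ii). Consequently $(\ell)$ raises phases by $\deg(\ell)/21$, and $\Gamma$ fixes $\widetilde\sigma$.

A stability condition fixed by a finite group induces one on the equivariant category (\emph{cf}. \cite{Po} Proposition 2.2.3, \cite{MMS} Theorem 2.14). In our case it is given by
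$$\sP(\phi)=\{E\;|\;\rho^*E\in\widetilde\sP(\phi)\},\qquad Z=\tfrac1{42}\,\widetilde Z\circ\rho^*.$$
The functor $\rho$ preserves semistability, phases and central charges. Since $\rho^*$ has an adjoint, $Z$ is numerical, and (i) follows from the proof of Theorem \ref{intrconv}. In particular $\rho^*$ is injective on $\Knum(X)$, so $\sigma$ inherits the support property. It inherits the mass-Hom bound because $\Hom(\rho G,E)=\Hom(G,\rho^*E)$.

Every $E\in\sP(\phi)$ is a direct summand of $\rho\rho^*E$. Thus (ii) follows from \eqref{eqcomp} and Proposition \ref{fusion}.

For (iii), write $V_c=\rho M$ with $M=M_1\boxtimes\cdots\boxtimes M_4=\one\boxtimes\one\boxtimes\one\boxtimes V_c$. By Proposition \ref{product} (i), $M$ is stable of phase zero. Suppose that $M(\gamma)\cong M$ for some $\gamma=\sum n_i\vec x_i\in\Gamma$. By the K\"unneth formula there are integers $m_i$ with $\sum m_i=0$ and non-zero morphisms $M_i\to M_i(n_i)[m_i]$. The differences of phases add up to zero, so by (b) we have $M_i\cong M_i(n_i)[m_i]$ for all $i$. Comparing lengths, and using $c\neq21$, we see that $m_2,m_3,m_4$ are even, and hence so is $m_1$. Then $n_i=-m_id_i/2$ by (a), and $\gamma=0$.

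Therefore $\rho^*V_c=\bigoplus_\gamma M(\gamma)$ is a sum of pairwise non-isomorphic stable objects, permuted transitively by $\Gamma$. It has no proper non-zero invariant subobject in $\widetilde\sP(0)$, so $V_c$ is stable.
\end{proof}

From now on $\sigma$ is the stability condition of Theorem \ref{gepner}. We need two results on moduli of objects in $\rd(X)$.
\begin{enumerate}
\item[(M1)] For a stability condition with a mass-Hom bound, the semistable objects of class $v$ and phase $\phi$ form an open substack $\sM(v,\phi)$ of the stack of objects, and it admits a proper good moduli space (\cite{HR} Theorem 2.35). In particular $\sM(v,\phi)$ is of finite type and universally closed over $\rc$.
\item[(M2)] The objects $E$ with $\End(E)=\rc$ and $\Ext^{<0}(E,E)=0$ form a $\mathbf G_m$-gerbe over an algebraic space, which is smooth of dimension $2-\chi(E,E)$ at $E$ (\cite{Lie} Corollary 4.3.3, \cite{In}).
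\end{enumerate}
The following proposition contains Theorem \ref{intrmain} (i).

\begin{prop}\label{dagger}
The equivalence $\sD\cong\rd(X)$ can be chosen so that $\sigma\in\Stab^\dagger(X)$ and $V_7$ is the structure sheaf of a point. The four-plane $\Pi_\sigma$ lies in no proper subspace defined over $\QQ$.
\end{prop}
\begin{proof}
Put $u=\sum_{j\bmod 42}\zeta^j[\one(j)]$. The Mukai pairing is $-\chi$, so Lemma \ref{euler} gives
$$\langle u,[\one(m)]\rangle=-\zeta^m\prod_i(1-\zeta^{a_i})=\kappa\,\zeta^m,\qquad \kappa=16\prod_i\sin(\pi/d_i)>0.$$
Hence $\Omega=u/\kappa$, and we find $\langle\Omega,\Omega\rangle=0$ and $\langle\Omega,\overline\Omega\rangle=42/\kappa>0$. As $Z$ is injective, $\Omega$ is orthogonal to no $(-2)$-class. Thus $\sigma$ lies in a good component in the sense of \cite{Br3}.

Let $v$ be the class of $V_7$. By Lemma \ref{euler} it is isotropic and has pairing $1$ with some class; in particular it is primitive. For a general $\sigma'$ near $\sigma$, the object $V_7$ is still stable, and all semistable objects of class $v$ are stable. By (S3), (M1) and (M2), the connected component $Y$ of their moduli space containing $V_7$ is a smooth proper surface, hence is projective. It carries a universal family (\emph{cf}. \cite{Mu} Theorem A.6).

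Distinct members of this family are orthogonal, because they are stable of the same phase and $v^2=0$. By \cite{Br1} Theorem 5.1 the family defines a fully faithful functor $\rd(Y)\to\sD$. This is an equivalence, since the derived category of a K3 surface has no non-trivial semiorthogonal decomposition. All skyscraper sheaves on $Y$ are $\sigma'$-stable of the same phase. By the definition of $\Stab^\dagger(Y)$ in \cite{Br3} \S\S 10--11, this component contains $\sigma'$, and hence $\sigma$. Setting $x_4=1$ in \eqref{eqX} gives a Weierstrass equation over the $x_3$-line, so $X$ has an elliptic fibration with a section. Such a K3 surface has no non-trivial Fourier--Mukai partners (\cite{Hu2} Chapter 16, \S 3). Therefore $Y\cong X$.

A subspace defined over $\QQ$ which contains $\Pi_\sigma$ contains the transcendental lattice. Its complexification also contains the $12$ Galois conjugates of $u$. These are eigenvectors of the twist $(1)$ with distinct eigenvalues, so they span $\Knum(X)_\rc$. The subspace is thus all of $\widetilde H(X,\rr)$.
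\end{proof}

\section{Verlinde defects and twisted Hochschild cohomology}

For $E\in\sD$ we denote by $K_E\in\rd(X\times X)$ the kernel of $E\star-$. The assignment $E\mapsto K_E$ is a Fourier--Mukai functor, and evaluation at $\one$ is a left inverse to it. We obtain natural decompositions
\begin{equation}\label{eqN}
\Ext^i_{X\times X}(K_E,K_F)=\Ext^i_X(E,F)\oplus N^i(E,F),
\end{equation}
where $N^i(E,F)$ is the kernel of evaluation at $\one$. In particular $N^*$ is cohomological in each variable. By rigidity, the left hand side of \eqref{eqN} is the Hochschild cohomology of $X$ twisted by the kernel $K_{E^*\star F}$.

We say that $E$ is \emph{good} if $K_E$ is a defect of $(X,\sigma)$ and $N^i(E,E)=0$ for all $i\leq0$. In this case $E=E\star\one$ belongs to $\sP(0)$ and $\qd K_E=Z(E)$. In this section we prove that the $V_c$ are good, beginning with a statement in one variable.

\begin{lemma}\label{HH}
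Let $\Phi$ and $\Psi$ be endofunctors of $\sA_d$ of degrees $s$ and $s'$. If $s'+m<s$, then $\Ext^m(\Phi,\Psi)=0$. If $s'+m=s$, then the evaluation map $\Ext^m(\Phi,\Psi)\to\Ext^m(\Phi\one,\Psi\one)$ is injective.
\end{lemma}
\begin{proof}
The standard resolution of the diagonal bimodule of a path algebra gives an exact sequence
$$\bigoplus_{a\to b}\Ext^{m-1}(\Phi P_b,\Psi P_a)\longrightarrow\Ext^m(\Phi,\Psi)\longrightarrow\bigoplus_a\Ext^m(\Phi P_a,\Psi P_a).$$
For an arrow $a\to b$ we have $\phi(P_b)=0$ and $\phi(P_a)=1/d$. By (b), the first term vanishes if $s'+m\leq s$, and the last one vanishes if $s'+m<s$.

Suppose now that $s'+m=s$, and that $f\in\Ext^m(\Phi,\Psi)$ vanishes on an indecomposable $U$. Let $U\to U'\to U(1)$ be the Auslander--Reiten triangle. By naturality, the morphism $f_{U'}:\Phi U'\to\Psi U'[m]$ factors through $\Phi(U(1))$. This object has phase $\phi(U)+s+2/d$, whereas $\Psi U'[m]$ has phase $\phi(U)+s+1/d$. So $f_{U'}=0$. Every indecomposable has a shift which is a successor of $\one$ in the Auslander--Reiten quiver. Hence if $f_\one=0$, then $f$ vanishes on all the $P_a$, and so $f=0$.
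\end{proof}

\begin{prop}\label{verlinde}
The objects $V_c$ are good.
\end{prop}
\begin{proof}
Put $K=K_{V_c}$ with $c=2r+1$. Condition (D1) is Theorem \ref{gepner} (ii). Since $V_c$ is self-dual, $\Phi_K^H$ is self-adjoint. By Theorem \ref{gepner} (i) it multiplies $Z$ by $\delta_c$, so $\Phi_K^H(\Omega)=\delta_c\Omega$.

We compute its action on $H^{2,0}(X)$, which is the Hochschild homology group $H^0(\sX,\omega_\sX)$ of $\sD$. The equivalence \eqref{eqorlov} commutes with $g$. It also shows that the twist $(1)$ differs from tensoring by $\sO_\sX(1)$ by a cone which factors through $R\Gamma(\sX,-)$ (\emph{cf}. \cite{BFK1} Proposition 5.8). This cone acts as zero on $H^0(\sX,\omega_\sX)$, and line bundles act trivially, so $(1)$ acts trivially as well. The functor $\one(1)\star-$ is the composition of $(1)$ with the twist by $g$, and therefore acts as $\zeta^{\pm1}$. As $K$ is an iterated extension of the $K_{\one(j)}$ with $|j|\leq r$, it acts on $H^{2,0}(X)$ as $\sum_{|j|\leq r}\zeta^{j}=\delta_c$. This proves (D2).

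Now let $f\in N^m(V_c,V_c)$ with $m\leq0$. Since the identity is a direct summand of $\rho\rho^*$, it is enough to show that $\rho^*f\rho=0$. By \eqref{eqcomp}, this is a morphism of degree $m$ from the functor $\bigoplus_{\gamma\in\Gamma}(\gamma)\circ\Phi_c$ to itself, and it vanishes on $\one$. Under \eqref{eqTS}, each summand $(\gamma)\circ\Phi_c$ is a tensor product of four functors whose degrees add up to zero. By the K\"unneth formula, the components of $\rho^*f\rho$ lie in spaces
$$\bigotimes_{i=1}^4\Ext^{m_i}(\Psi_i,\Psi_i'),\qquad \sum m_i=m,$$
where the degrees $s_i$ of $\Psi_i$ and $s_i'$ of $\Psi'_i$ satisfy $\sum s_i=\sum s_i'=0$. By Lemma \ref{HH}, such a space vanishes unless $s_i'+m_i\geq s_i$ for all $i$. Since $m\leq0$, these inequalities force $m=0$ and are all equalities. In that case evaluation at $\one$ is injective, again by Lemma \ref{HH}. Hence $\rho^*f\rho=0$.
\end{proof}

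\section{End of the proof of Theorem \ref{intrmain}}

\subsection{Deformations of good objects}
Let $T$ be a smooth irreducible variety and $\sE\in\rd(T\times X)$. Applying the functor $E\mapsto K_E$ relative to $T$, we obtain an object $\sK\in\rd(T\times X\times X)$ with $\sK_t=K_{\sE_t}$. Evaluation at $\one$ shows that $\sK_t\cong\sK_{t'}$ only if $\sE_t\cong\sE_{t'}$.

\begin{lemma}\label{deform}
Suppose that $\sE_0$ is good for some point $0\in T$. Then $\sE_t$ is good for very general $t$. If moreover all non-zero subobjects and quotients of $\sE_0$ in $\sP(0)$ have central charge at least $\mu$, then the same holds for very general $\sE_t$. In particular, if $\sE_0$ is stable then so is a very general $\sE_t$.
\end{lemma}
\begin{proof}
The map $\Phi^H_{\sK_t}$ does not depend on $t$, so (D2) holds for all $t$. The decomposition \eqref{eqN} holds relative to $T$, so the groups $N^i(\sE_t,\sE_t)$ are the cohomology groups of the fibers of a perfect complex on $T$. Their vanishing for $i\leq0$ is therefore an open condition.

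We turn to (D1). Fix classes $u,v$ and phases $\psi>\phi$. By semicontinuity, the locus
$$\{(t,G,F)\;|\;\Hom(G,\sE_t\star F)\neq0\}\subset T\times\sM(u,\psi)\times\sM(v,\phi)$$
is closed. By (M1) its image in $T$ is closed, and by hypothesis the image does not contain $0$. The same applies to the condition $\Hom(\sE_t\star F,G)\neq0$ with $\psi<\phi$. Only countably many stacks $\sM(v,\phi)$ are non-empty, and $\sK_t$ satisfies (D1) as soon as $t$ avoids all these images.

Similarly, for $0<Z(u)<\mu$, the set of $t$ for which some $G\in\sM(u,0)$ admits a non-zero morphism to or from $\sE_t$ is closed. It does not contain $0$, because the image of such a morphism has central charge at most $Z(u)$. This proves the second assertion, and the third is the case $\mu=Z(\sE_0)$.
\end{proof}

\begin{lemma}\label{simple}
If $E$ is good and stable, then $K_E$ is a simple defect.
\end{lemma}
\begin{proof}
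By \eqref{eqN} we have $\End(K_E)=\End(E)=\rc$. Suppose that $K'\to K_E\to K''$ is an exact triangle of defects. Evaluating at $\one$, we get a short exact sequence in $\sP(0)$ with middle term $E$. Its outer terms have central charges $\qd K'>0$ and $\qd K''>0$, which contradicts the stability of $E$.
\end{proof}

\subsection{Proof of Theorem \ref{intrmain} (ii)}
Take $T=X$ and $\sE=\sO_\Delta$, so that $K_x$ is the kernel of $\sO_x\star-$. These kernels are pairwise non-isomorphic. By Proposition \ref{dagger} one member of the family $\sE$ is $V_7$, which is stable by Theorem \ref{gepner} and good by Proposition \ref{verlinde}. Lemmas \ref{deform} and \ref{simple} show that $K_x$ is a simple defect for very general $x$. Its quantum dimension is $Z(V_7)=\delta_7$. \qed

\subsection{Proof of Theorem \ref{intrmain} (iii)}
Let $v_n$ be $2^n$ times the class of $V_{15}$. By Lemma \ref{euler} we have $v_n^2=2\cdot4^n$, and $Z(v_n)=2^n\delta_{15}$. If $E\in\sP(0)$ has class $v_n$ and $\End(E)=\rc$, then an \'etale chart of the space in (M2) gives a family $\sE$ containing $E$, over a smooth irreducible variety $T$ of dimension $v_n^2+2$. Each isomorphism class occurs only finitely many times in this family, which we call a \emph{versal family} of $E$. By Lemmas \ref{deform} and \ref{simple}, it remains to prove the following.

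\begin{claim}
For every $n\geq0$ there is a good stable object of class $v_n$.
\end{claim}
\begin{proof}
For $n=0$ we take $V_{15}$. Suppose that $E$ is good and stable of class $v_n$, with versal family $\sE$ over $T$, and put $m=v_n^2\geq2$. The object $E\oplus E$ is good. We apply Lemma \ref{deform} to $\sE$, and to the family $\sE_t\oplus\sE_{t'}$ over $T\times T$. This yields non-isomorphic good stable objects $E_1$ and $E_2$ of class $v_n$ such that $E_1\oplus E_2$ is good.

As $\dim\Ext^1(E_2,E_1)=m$, there is a non-split extension
$$0\longrightarrow E_1\longrightarrow E'\longrightarrow E_2\longrightarrow0,$$
and $\End(E')=\rc$. An extension of defects is a defect, and $N^i(E',E')=0$ for $i\leq0$ by the long exact sequences. So $E'$ is good. Let $\sE'$ be a versal family of $E'$; its base $T'$ has dimension $4m+2$.

By Lemma \ref{deform}, a very general $\sE'_t$ is good, and all its non-zero subobjects and quotients have central charge at least $Z(v_n)$. Since $Z$ is injective, it is either stable or a non-split extension of two stable objects of class $v_n$. By (M1) and (M2), the latter extensions depend on at most $2(m+2)+(m-1)$ parameters if the two factors are distinct, and on at most $(m+2)+(m+1)$ parameters if they are isomorphic. Both numbers are smaller than $4m+2$, because $m\geq2$. Hence a very general $\sE'_t$ is good and stable, of class $v_{n+1}$.
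\end{proof}

This completes the proof of Theorem \ref{intrmain}.

\begin{rmk}
The infinitesimal origin of the family in (ii) can be made explicit. By Lemma \ref{CG} and a count of graded dimensions, $V_7\star V_7\cong V_1\oplus V_3\oplus\cdots\oplus V_{13}$. Lemma \ref{euler} and Theorem \ref{gepner} (iii) then give $\Ext^1(V_7,V_7)\cong\Ext^1(\one,V_{13})\cong\rc^2$. By \eqref{eqN} this space is a direct summand of the twisted Hochschild cohomology group $\Ext^1_{X\times X}(\sO_\Delta,K_{V_{13}})$. In contrast, the untwisted group $HH^1(X)$, which is the Lie algebra of Rouquier's group, is zero.
\end{rmk}

\begin{rmk}
We have not shown that $K_x$ is a defect for every $x\in X$, nor that the composition of two of our defects is a direct sum of simple ones. It is natural to ask whether $\sP(0)$ is closed under $\star$, and whether every non-zero object of $\sP(0)$ is good.
\end{rmk}

\end{document}
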